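# A short proof of the sharp Hölder regularity of three-dimensional loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Shiraishi proved that the scaling limit of three-dimensional loop-erased random walk is almost surely $h$-Hölder for every $h<1/\beta$, but not $1/\beta$-Hölder, where $\beta$ is the growth exponent. We deduce both statements from the known tail bound for the exit time of a ball, using one elementary comparison lemma. The first follows by a union bound over deterministic times. The second follows by giving the walk a small drift at a randomly chosen scale.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^3$ from $0$, with law $P$. Let $L_t$ be the chronological loop erasure of $S[0,t]$. Thus $L_0=(0)$, and $L_{t+1}$ is obtained by appending $S_{t+1}$ to $L_t$ if this vertex is not on $L_t$, and by cutting $L_t$ back to this vertex otherwise. By transience, $L_t$ converges to an infinite simple path $L_\infty$.

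Write $B(r)=\{x\in\mathbb Z^3:|x|<r\}$. For a path $\lambda$ from $0$, let $\operatorname{len}\lambda$ be its number of steps, let
$$\tau_r(\lambda)=\inf\{i:|\lambda(i)|\ge r\},$$
and let $\lambda|_r$ be $\lambda$ stopped at time $\tau_r(\lambda)$. For $N$ a power of $2$, put
$$T=\tau_N(S),\qquad \gamma=L_T,\qquad \eta_N(t)=N^{-1}\gamma(N^\beta t),$$
with linear interpolation. Here $\beta\in(1,5/3]$ is the growth exponent [S]. Let $\eta:[0,t_\eta]\to\mathbb R^3$ be the limit in law of $\eta_N$.

**Theorem.** *Almost surely, $\eta$ is $h$-Hölder continuous for every $h<1/\beta$, and*
$$\sup_{0\le s<t\le t_\eta}\frac{|\eta(t)-\eta(s)|}{(t-s)^{1/\beta}}=\infty .$$

### Previous work

Kozma [K] constructed the scaling limit as a set. Shiraishi [S] established the growth exponent and tail bounds for the length. Li and Shiraishi found the mean length up to constants [LS1], constructed $\eta$ [LS2], and proved the Theorem [LS3]. Theirs is the only proof I know of, although I could not search the literature.

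For the first assertion, [LS3] transfers the tail bounds from the start of the path to the whole path. This uses Wilson's algorithm, a spatial net, hittability and quasi-loop estimates, and a separate boundary argument. For the second assertion, it forces the walk through a thin tube and iterates over annuli. This uses cut points, Green's functions of conditioned walks, multi-point estimates of all orders, and the domain Markov property.

### What is new

The proof below needs none of those steps. It starts from the same convergence theorem and tail bound as [LS3], together with the classical reversibility of loop erasure. It has three ingredients.

1. Each vertex of $\gamma$ lies near the tip of $L_t$ shortly after the walk's last visit to that vertex (Lemma 1).
2. Seen from its tip, $L_t$ locally has a law dominated by a constant times the law of the start of $L_\infty$. This remains true when the walk has a small drift (Lemma 2).
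3. A small drift makes $\gamma$ unusually fast with high probability. If the scale of the drift is chosen at random from many scales, the law of the walk hardly changes (Section 5).

Two guiding ideas come from [LS3]: taking a union bound over copies of the initial segment, and using that straight motion is fast because $\beta>1$. Lemma 2 is a one-sided relative of Masson's comparison [M, Corollary 4.5]. Bounding the variance of an average of likelihood ratios is a standard device in hypothesis testing, associated with Le Cam and Ingster.

## 2. Inputs

We use three results on loop erasure, all earlier than [LS3].

**(A) Convergence** [LS2]. *As $N\to\infty$ through powers of $2$, $\eta_N$ converges in law to a continuous curve $\eta$ of finite duration, for the metric*
$$\rho(f,g)=|t_f-t_g|+\max_{0\le s\le1}|f(st_f)-g(st_g)|,$$
*where $t_f$ is the duration of $f$.*

Define the modulus of continuity
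$$w(f,v)=\max_{|t-s|\le v}|f(t)-f(s)|.$$
If curves are extended to be constant after their duration, then $\rho$-convergence implies uniform convergence. Hence $w(\cdot,v)$ is $\rho$-continuous for each $v>0$.

**(B) Exit time of a ball.** *There are $c,C>0$ such that, for all powers of two $R\ge1$ and all $y\ge1$,*
$$P\big(\tau_R(L_\infty)\notin[R^\beta/y,\;yR^\beta]\big)\le Ce^{-c\sqrt y}.$$
*In particular, $E\,\tau_R(L_\infty)\le CR^\beta$.*

These are the tail bounds of [S, Theorems 1.4 and 8.12], with the mean identified by [LS1, Corollary 1.3]. One passes between the stopped and the infinite walk by [M, Corollary 4.5].

**(C) Reversibility** [L, Lemma 7.2.1]. *For fixed $t$, reversing $S[0,t]$, erasing its loops, and reversing again gives a path with the law of $L_t$.*

For a path $\lambda$ from $0$ with $n$ steps, put
$$\widehat\lambda(i)=\lambda(n)-\lambda(n-i),\qquad 0\le i\le n.$$
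This is $\lambda$ seen from its tip, and it has the same endpoints as $\lambda$. The path in (C) is obtained from $S[0,t]$ by applying the hat, erasing loops, and applying the hat again. The hat preserves the law of $S[0,t]$, so
$$\widehat L_t\ \text{ and }\ L_t\ \text{ have the same law under }P. \tag{1}$$

### Random walk facts

Let $X_t$ be the first coordinate of $S_t$, and set
$$\psi(\theta)=\log Ee^{\theta X_1}=\log\frac{2+\cosh\theta}{3}\ge0.$$
Let $P_\theta$ be the law of the walk with i.i.d. steps whose first $t$ steps have density
$$\exp\big(\theta X_t-t\psi(\theta)\big) \tag{2}$$
with respect to $P=P_0$. Its mean step is $(\psi'(\theta),0,0)$, and $\theta/4\le\psi'(\theta)\le\theta$ for $0\le\theta\le1$. Also, $\psi''(\theta)=\operatorname{Var}_\theta X_1\le1$ for every $\theta$.

If $k\ge4$, $m=r^2/k$ is a positive integer, and $0\le\theta\le1/r$, then
$$P_\theta\big(\operatorname{diam}S[0,m]\ge r\big)\le6e^{-k/96}. \tag{3}$$
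Indeed, on this event $|S|$ reaches $r/2$, while the drift contributes at most $m\theta\le r/4$. So some centred coordinate reaches $r/(4\sqrt3)$ in absolute value, and Hoeffding's maximal inequality applies.

Finally, for all large $a$ and all $x\neq0$,
$$P\big(x+S\text{ ever visits }B(a)\big)\le\frac{3a}{2|x|}. \tag{4}$$
This is trivial for $|x|<a$. Otherwise the probability is at most $G(x)/\min_{B(a)}G$, where the Green's function satisfies $G(x)\sim c/|x|$ [L, Theorem 1.5.4].

## 3. Two lemmas

The first lemma is deterministic.

**Lemma 1.** *Let $s$ be the time of the last visit of $S[0,T]$ to $\gamma(j)$. Suppose that $s\le t\le T$ and $\operatorname{diam}S[s,t]<r$. Then $L_t$ begins with $\gamma[0,j]$, and*
$$0\le\operatorname{len}L_t-j<\tau_r(\widehat L_t).$$

*Proof.* The path $L_s$ ends at $\gamma(j)$. This vertex is not erased during $(s,T]$, because it could not then reappear in $L_T$. Hence $L_s$ is an initial segment of both $L_t$ and $L_T$, and so $L_s=\gamma[0,j]$. The vertices of $L_t$ from index $j$ onwards belong to $S[s,t]$, so they are all at distance less than $r$ from $S_t$. ∎

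**Lemma 2.** *For all large $R$, all $0\le\theta\le1/R$, all $t\ge0$, and every set $\mathcal A$ of finite paths,*
$$P_\theta\big(|S_t|\ge2R,\ \widehat L_t|_R\in\mathcal A\big)\le5e^3\,P\big(L_\infty|_R\in\mathcal A\big).$$

*Proof.* Both $L_t$ and $\widehat L_t$ end at $S_t$, and the density (2) depends only on this endpoint. By (1), we may therefore replace $\widehat L_t$ by $L_t$. We may also assume that $\mathcal A=\{\lambda\}$, where $\lambda$ is a simple path from $0$ stopped on leaving $B(R)$.

The path $\lambda$ lies in $B=B(R+1)$. By the definition of loop erasure,

$(*)$ a step to a vertex outside $B$ does not change whether the loop erasure begins with $\lambda$.

Let $\Omega$ be the set of finite nearest-neighbour paths $\omega$ from $0$ such that:

- the loop erasure of $\omega$ begins with $\lambda$;
- after its last visit to $B$, the path $\omega$ leaves $B(2R)$, and it ends as soon as it does so.

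If $|S_t|\ge2R$ and $L_t|_R=\lambda$, then by $(*)$ the walk begins with some $\omega\in\Omega$. Every such $\omega$ ends in $B(2R+1)$, so its density (2) is at most $e^3$. Thus
$$P_\theta\big(|S_t|\ge2R,\ L_t|_R=\lambda\big)\le e^3\sum_{\omega\in\Omega}6^{-\operatorname{len}\omega}.$$

For $\omega\in\Omega$, consider the event that $S$ begins with $\omega$ and never visits $B$ afterwards. These events are disjoint: on each of them, $\omega$ is $S$ stopped at its first exit from $B(2R)$ after its final visit to $B$. Each event implies $L_\infty|_R=\lambda$, by $(*)$. Each has $P$-probability at least $\frac15\,6^{-\operatorname{len}\omega}$, because (4) bounds the probability of returning to $B$ by $3(R+1)/(4R)\le4/5$. Hence
$$\sum_{\omega\in\Omega}6^{-\operatorname{len}\omega}\le5\,P(L_\infty|_R=\lambda).\qquad ∎$$

**Conventions.** From now on, $q$ is a fixed positive integer and $k$ is a large power of $2$. Constants $c,C$ depend only on $q$. Given a block length $m$, the *$i$-th block* is $S[(i-1)m,im]$.

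## 4. Hölder continuity below $1/\beta$

For $N$ large in terms of $k$, set
$$R=k^{-q}N,\qquad r=R/k^2,\qquad \ell=(R/k)^\beta,\qquad m=r^2/k,\qquad I=k^{2q+6}.$$
Then $Im=kN^2$. With probability at least $1-C/k$, the following all hold:

- **(a)** $T\le Im$.
- **(b)** Each of the first $I$ blocks has diameter less than $r$.
- **(c)** For each $i\le I$ with $|S_{im}|\ge2R$, we have $\tau_r(\widehat L_{im})\le\ell$ and $\tau_R(\widehat L_{im})>2\ell$.

Indeed, (a) fails with probability at most $C/k$, since $ET\le(N+1)^2$. By (3), (b) fails with probability at most $6Ie^{-k/96}$. By Lemma 2 with $\theta=0$ and by (B), (c) fails with probability at most
$$CI\Big[P\big(\tau_r(L_\infty)>k^\beta r^\beta\big)+P\big(\tau_R(L_\infty)\le2k^{-\beta}R^\beta\big)\Big]\le CIe^{-c\sqrt k}.$$

Assume (a)–(c). We claim that, for integers $0\le a<b\le\operatorname{len}\gamma$,
$$|\gamma(b)-\gamma(a)|>20R\quad\Longrightarrow\quad b-a>\ell. \tag{5}$$

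Suppose the left side holds. Then three balls of radius $3R$ cannot cover $\gamma[a,b]$. To see this, note that the distance from $\gamma(a)$ runs from $0$ to beyond $20R$ in increments of at most $1$, while each ball accounts for an interval of distances of length at most $6R$. So we can choose $j\in[a,b]$ with $\gamma(j)$ at distance at least $3R$ from each of $0$, $S_T$ and $\gamma(a)$.

Let $s$ be the time of the last visit of $S[0,T]$ to $\gamma(j)$. By (a), $s\in[(i-1)m,im]$ for some $1\le i\le I$. Put $t=im$. By (b), $\operatorname{diam}S[s,t]<r\le R$. The choice of $j$ now gives
$$|S_t|\ge2R,\qquad t<T,\qquad |S_t-\gamma(a)|\ge2R,$$
where $t<T$ holds because $S[s,t]$ cannot contain $S_T$.

By Lemma 1 and (c), $L_t$ begins with $\gamma[0,j]$, and
$$\operatorname{len}L_t-j<\tau_r(\widehat L_t)\le\ell.$$
Since $L_t(a)=\gamma(a)$ is at distance at least $R$ from $S_t$, we also have
$$\operatorname{len}L_t-a\ge\tau_R(\widehat L_t)>2\ell.$$
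Subtracting gives $j-a>\ell$, which proves (5).

Linear interpolation adds at most $2$ to a displacement, so (5) gives $w(\eta_N,k^{-(q+1)\beta})\le21k^{-q}$. By (A) and the portmanteau theorem for open sets,
$$P\big(w(\eta,k^{-(q+1)\beta})>21k^{-q}\big)\le C/k.$$

Put $h_q=q/((q+1)\beta)$ and apply Borel–Cantelli along $k=2^n$. Almost surely, $w(\eta,v)\le21v^{h_q}$ for all sufficiently small $v$ in the geometric sequence $2^{-n(q+1)\beta}$. Since $w(\eta,\cdot)$ is bounded and nondecreasing, $\eta$ is $h_q$-Hölder. This holds almost surely for all $q$ simultaneously, and $h_q\uparrow1/\beta$. The first assertion follows. ∎

## 5. Failure at the exponent $1/\beta$

Since $\beta>1$, we can fix $q$ so that
$$\alpha:=q-\frac{q+3}{\beta}>0.$$
Write $K=k^{q+1}$.

### Step 1: a drift makes the path fast

Let $R$ be a power of $2$, large in terms of $k$, and suppose that $N\ge k^{q+2}R$. Set
$$m=R^2/k,\qquad I=k^{q+2},\qquad u=Im=KR^2.$$
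Let $Q_R$ be the probability measure with density
$$Z_R=\exp\big(X_u/R-u\,\psi(1/R)\big)$$
with respect to $P$. Under $Q_R$, the walk follows $P_{1/R}$ for $u$ steps and then continues as a simple random walk. We show that
$$Q_R\Big(w\big(\eta_N,\;k^{q+3}(R/N)^\beta\big)\ge k^qR/N\Big)\ge1-C/k. \tag{6}$$

With $Q_R$-probability at least $1-C/k$, the following all hold:

- **(d)** Each of the first $I$ blocks has diameter less than $R$.
- **(e)** $\displaystyle\sum_{i\le I:\ |S_{im}|\ge2R}\tau_R(\widehat L_{im})\le k^{q+3}R^\beta$.
- **(f)** The walk does not visit $B(2k^qR)$ at or after time $u$.

For (d), use (3). For (e), Lemma 2 and (B) bound the mean of the sum by $CIR^\beta$, and Markov's inequality applies. For (f), note that $X_u$ has mean at least $KR/4$ and variance at most $KR^2$. By Chebyshev's inequality, $|S_u|\ge KR/8$ except with probability at most $64/K$. Given this, (4) bounds the probability of visiting $B(2k^qR)$ from time $u$ onwards by $24/k$.

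Assume (d)–(f). By (d), $|S_t|<IR\le N$ for all $t\le u$, so $u<T$. We count the indices $j$ for which $\gamma(j)$ lies in the shell
$$\Sigma=B(2k^qR)\setminus B(3R).$$

By (f), the last visit of $S[0,T]$ to such a vertex occurs in the $i$-th block for some $i\le I$. By (d), $|S_{im}|\ge2R$, and Lemma 1 gives
$$0\le\operatorname{len}L_{im}-j<\tau_R(\widehat L_{im}).$$
So the $i$-th block accounts for at most $\tau_R(\widehat L_{im})$ indices $j$. By (e), $\gamma$ has at most $k^{q+3}R^\beta$ vertices in $\Sigma$.

On the other hand, $\gamma$ crosses $\Sigma$, because $N\ge2k^qR$. It therefore has a subpath inside $\Sigma$ whose endpoints are at distance at least $2k^qR-3R-2\ge k^qR$. This subpath has at most $k^{q+3}R^\beta$ steps, which proves (6).

### Step 2: a drift at a random scale hardly changes the law

Let $J=\lceil3k^2e^K\rceil$. For $1\le j\le J$, set
$$R_j=2^{-j}k^{-q-2}N,\qquad v_j=k^{q+3}(R_j/N)^\beta.$$
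Neither $J$ nor the numbers $v_j$ depend on $N$. Consider the $\rho$-closed set of curves
$$F_k=\Big\{f:\ \max_{1\le j\le J}\frac{w(f,v_j)}{v_j^{1/\beta}}\ge k^\alpha\Big\}.$$
Since $k^\alpha v_j^{1/\beta}=k^qR_j/N$, (6) shows that, for all large $N$,
$$Q_{R_j}(\eta_N\in F_k)\ge1-C/k\qquad\text{for every }1\le j\le J. \tag{7}$$

We now show that the average density $\overline Z=J^{-1}\sum_{j=1}^JZ_{R_j}$ is close to $1$. From $\psi(0)=0$ and $\psi''\le1$, we get
$$\psi(\theta+\theta')-\psi(\theta)-\psi(\theta')\le\theta\theta'\qquad(\theta,\theta'\ge0).$$
For $i\le j$, the densities $Z_{R_i}$ and $Z_{R_j}$ share only the first $KR_j^2$ steps. By independence of the steps under $P$,
$$E[Z_{R_i}Z_{R_j}]=\exp\Big(KR_j^2\big[\psi(R_i^{-1}+R_j^{-1})-\psi(R_i^{-1})-\psi(R_j^{-1})\big]\Big)\le\exp\big(K2^{-(j-i)}\big).$$
Each density has mean $1$, and $e^{Kx}-1\le xe^K$ for $0\le x\le1$ by convexity. Therefore
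$$E(\overline Z-1)^2\le\frac{e^K}{J^2}\sum_{i,j=1}^J2^{-|i-j|}\le\frac{3e^K}{J}\le\frac1{k^2}.$$
In particular, $E|\overline Z-1|\le1/k$. Together with (7), this gives, for all large $N$,
$$P(\eta_N\in F_k)\ \ge\ \frac1J\sum_{j=1}^JQ_{R_j}(\eta_N\in F_k)-E|\overline Z-1|\ \ge\ 1-C/k.$$

The set $F_k$ is closed and does not depend on $N$. So (A) and the portmanteau theorem give $P(\eta\in F_k)\ge1-C/k$. Hence
$$P\Big(\sup_{0\le s<t\le t_\eta}\frac{|\eta(t)-\eta(s)|}{(t-s)^{1/\beta}}\ge k^\alpha\Big)\ge1-C/k.$$
Since $\alpha>0$, letting $k\to\infty$ shows that the supremum is almost surely infinite. This completes the proof of the Theorem. ∎
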